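\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\lmod}{\mbox{-}\mathbf{mod}}
\newcommand*{\rmod}{\mathbf{mod}\mbox{-}}
\newcommand*{\id}{\mathbf 1}
\newcommand*{\op}{\mathrm{op}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\A}{\mathfrak A}
\newcommand*{\nN}{\mathscr N}
\newcommand*{\B}{\mathscr B}
\newcommand*{\HH}{\mathscr H}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cU}{\mathcal U}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\hd}{dh}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\wdh}{w.dh}
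\DeclareMathOperator{\wdg}{w.dg}
\DeclareMathOperator{\wdb}{w.db}
\DeclareMathOperator{\ov}{ov}

\begin{document}
\title[Homological dimensions of convolution algebras]{Homological dimensions of convolution algebras of nuclear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the global dimensions, the bidimension, and their weak versions for Neufang's convolution algebra $\nN^p(G)$ of nuclear operators, for every locally compact group $G$ and $1<p<\infty$. The only values are $0$, $1$, and $\infty$. As a right module over itself, $\nN^p(G)$ has finite projective dimension only when $G$ is finite, and finite flat dimension only when $G$ is amenable.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact group and let $1<p<\infty$. Neufang \cite{Neuf} lifted the convolution of $L^1(G)$ to the space of nuclear operators on $L^p(G)$, and obtained a Banach algebra $\nN^p(G)$ having $L^1(G)$ as a quotient. Pirkovskii \cite{Pir} proved that $\nN^p(G)$ is biprojective exactly for finite $G$ and biflat exactly for amenable $G$. He also showed that $L^1(G)$ is a projective right $\nN^p(G)$-module exactly for discrete $G$. For $p=2$, Kalantar and Neufang \cite{KN} obtained a version of the biprojectivity theorem for co-amenable quantum groups, working with completely contractive morphisms. Crann and Neufang \cite{CN} related amenability to injectivity of operator modules over the same algebras.

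These results say when a homological dimension vanishes, but not how large it is otherwise. For $L^1(G)$ more is known. If $G$ is compact, then $L^1(G)$ is biprojective, so its bidimension is at most $2$ \cite{X1}. Sheinberg \cite{Sh} proved that its global dimension is infinite if $G$ is amenable and noncompact. Recently Monod and Zhou \cite{MZ} proved that its weak bidimension is infinite if $G$ is not amenable.

Here we determine the dimensions of $\A=\nN^p(G)$ for all $G$ and $p$. We show (Theorems \ref{thm:db} and \ref{thm:wdb}) that, for $G\ne\{e\}$,
\begin{align*}
\dg\A=\dg\A^{\op}=\db\A&=
\begin{cases}1&\text{if $G$ is finite,}\\ \infty&\text{otherwise,}\end{cases}\\
\wdg\A=\wdb\A&=
\begin{cases}1&\text{if $G$ is amenable,}\\ \infty&\text{otherwise.}\end{cases}
\end{align*}
The infinite values are already attained on the right module $\A$. Thus in Pirkovskii's theorems biprojectivity (resp.\ biflatness) can be weakened to the existence of a projective (resp.\ flat) resolution of finite length for this one-sided module. We also prove (Theorem \ref{thm:discr}) that the right module $L^1(G)$ and the left module $\A$ have infinite dimension for every nondiscrete $G$.

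\begin{remark}
The values of $\wdg\A$ and $\wdb\A$, and the first formula for discrete $G$, can also be derived from \cite{Pir,Sh,MZ}. What goes beyond these works is the nondiscrete case and the assertions about the module $\A$. In particular, for an infinite compact group the bidimension of $\A$ is infinite, although that of $L^1(G)$ is at most $2$. Our proofs do not use \cite{Sh} or \cite{MZ}.
\end{remark}

\section{Preliminaries}

We fix a left Haar measure on $G$. We write $|E|$ for the measure of a set $E$, $1_E$ for its indicator function, and $\Delta$ for the modular function. Throughout, $1/p+1/q=1$, $r=\max\{p,q\}$, and
\[
A=L^1(G),\qquad \A=\nN^p(G)=L^p(G)\Ptens L^q(G).
\]
The group acts on functions by $(tf)(s)=f(t^{-1}s)$ and on $\A$ by $t(f\otimes g)=tf\otimes tg$. In this notation Neufang's product (see \cite[Section 2]{Pir}) reads
\begin{equation}\label{prod}
u*(f\otimes g)=\int_G f(t)g(t)\,tu\,dt .
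\end{equation}
Put $\tilde a(t)=\Delta(t^{-1})a(t^{-1})$. The rule $\sigma(f\otimes g)=(fg)^\sim$ defines a homomorphism $\sigma\colon\A\to A$, and each unit vector of $A$ is the image of an elementary tensor of norm one.

A Banach space $Y$ with a strongly continuous isometric action of $G$ is an essential right $A$-module under $y\cdot a=\int a(t)\,t^{-1}y\,dt$. We regard $A$-modules as $\A$-modules via $\sigma$. Formula \eqref{prod} says that $u*v=u\cdot\sigma(v)$.

Our reference for homological notions is \cite{X1}; for weak dimensions see also \cite{Sel}. The categories of left and right Banach modules are denoted by $\A\lmod$ and $\rmod\A$. All resolutions are admissible, i.e., split as complexes of Banach spaces. The least length of a projective (resp.\ flat) resolution of $X$ is $\hd X$ (resp.\ $\wdh X$). Taking the supremum over left modules gives $\dg\A$ (resp.\ $\wdg\A$). The bidimension $\db\A$ (resp.\ $\wdb\A$) is the least $n$ such that $\HH^{n+1}(\A,Y)=0$ for all (resp.\ all dual) Banach bimodules $Y$. One has
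\begin{equation}\label{ineq}
\wdg\A\le\dg\A\le\db\A,\qquad \wdg\A\le\wdb\A\le\db\A,
\end{equation}
and $\wdg$, $\wdb$, $\db$ do not change on passing to $\A^{\op}$. A biprojective (resp.\ biflat) algebra is projective (resp.\ flat) as a one-sided module over itself.

We shall use the following facts.
\begin{itemize}
\item[(P1)] If $G$ is discrete, then $\A$ has a right identity \cite{Neuf}, $\sigma$ has a right inverse homomorphism, and $A$ is projective in $\rmod\A$ \cite[Lemma 3.2, Theorem 3.4]{Pir}.
\item[(P2)] If $G$ is finite, then $\A$ is biprojective and $\db\A\le1$ \cite[Theorem 3.7]{Pir}.
\item[(P3)] If $G$ is amenable, then $\A$ is biflat and $\wdb\A\le1$ \cite[Theorem 4.3]{Pir}.
\end{itemize}

Let $\CC_0=\A_+/\A$ be the one-dimensional module with zero action. If $G\ne\{e\}$, take nonzero $f,g$ with disjoint supports and put $w=f\otimes g$. Then $\A*w=0$. The functor $\CC_0\Ptens_\A(\,\cdot\,)$ takes the admissible embedding $\CC w\to\A$ to the map $\CC\to\A/\overline{\A^2}=0$. Hence $\CC_0$ is not flat in $\rmod\A$, and
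\begin{equation}\label{one}
\wdg\A\ge1\qquad(G\ne\{e\}).
\end{equation}
For $G=\{e\}$ we have $\A=\CC$, and all the dimensions are $0$.

Finally, for $X\in\rmod\A$ let $C_n=X\Ptens\A^{\widehat\otimes n}$. Define $d=\sum_{i=0}^n(-1)^id_i\colon C_{n+1}\to C_n$, where $d_i$ multiplies the factors in positions $i$ and $i+1$, and $X$ occupies position $0$. Let $\pi\colon X\Ptens\A\to X$ be the action. For right module morphisms $\theta_j\colon X\Ptens\A\to X$ define operators $C_n\to X$ by
\begin{gather*}
(\theta_1\cup\dots\cup\theta_n)(x\otimes u_1\otimes\dots\otimes u_n)
=\theta_n(\cdots\theta_2(\theta_1(x\otimes u_1)\otimes u_2)\cdots\otimes u_n),\\
\theta_1\wedge\dots\wedge\theta_n=\sum_{s\in S_n}\operatorname{sgn}(s)\,\theta_{s(1)}\cup\dots\cup\theta_{s(n)}.
\end{gather*}
Since the $\theta_j$ are morphisms, composing a cup product with $d_i$ inserts $\pi$ after its first $i$ factors. Therefore
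\begin{equation}\label{wedge}
(\theta_1\wedge\dots\wedge\theta_n)\,d=\pi\wedge\theta_1\wedge\dots\wedge\theta_n .
\end{equation}

\section{Bidimension}

We start with nondiscrete groups. The obstruction found in \cite{Pir} is that $\A$ has the Radon-Nikod\'ym property while $A$ does not. We use a quantitative form of this idea which works in every degree.

Suppose that $G$ is nondiscrete, and fix a compact symmetric neighbourhood $V$ of $e$. Let $\Lambda$ be the set of pairs $\lambda=(U_\lambda,K_\lambda)$, where $U_\lambda\subset V$ is a compact symmetric neighbourhood of $e$ and $K_\lambda\subset G$ is a nonempty compact symmetric set. Direct $\Lambda$ so that $U_\lambda$ decreases and $K_\lambda$ increases. Then $|U_\lambda|\to0$. Put
\[
e_\lambda=\frac{1_{U_\lambda}\otimes1_{U_\lambda}}{|U_\lambda|}\in\A,\qquad
(R_\lambda f)(t)=\frac1{|U_\lambda|}\int_{U_\lambda}\Delta(s)^{1/p}f(ts)\,ds .
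\]
By \eqref{prod}, $(e_\lambda)$ is a right approximate identity of norm one. The $R_\lambda$ are the images of the usual approximate identity of $A$ under the right regular representation on $L^p(G)$. So they are contractions commuting with left translations, $R_\lambda\to\id$ strongly, and $\lim_\iota\|R_\lambda R_\iota-R_\lambda\|=0$. By H\"older's inequality, $\|R_\lambda f\|_\infty\le b_\lambda\|f\|_p$ for some constant $b_\lambda$.

An \emph{$N$-chain} is a sequence $\kappa_0\le\dots\le\kappa_{N+1}$ in $\Lambda$ such that
\[
\|R_{\kappa_j}R_{\kappa_k}-R_{\kappa_j}\|\le1/N\qquad(j<k).
\]
When an $N$-chain is built term by term, every sufficiently large element of $\Lambda$ may serve as the next term.

\begin{lemma}\label{lem:var}
For each $N$-chain and each unit vector $f\in L^p(G)$,
\[
\sum_{k=1}^N\|(R_{\kappa_{k+1}}-R_{\kappa_k})f\|_p^r\le2^r(2+r).
\]
\end{lemma}
\begin{proof}
Let $h_k=R_{\kappa_k}f$. Applying $R_{\kappa_{k-1}}$ to $(h_k+h_{k+1})/2$, we see that this vector has norm at least $\|h_{k-1}\|-1/N$. Clarkson's inequalities \cite{Cl} give
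\[
\Bigl\|\frac{h+h'}2\Bigr\|^r+\Bigl\|\frac{h-h'}2\Bigr\|^r\le\frac{\|h\|^r+\|h'\|^r}2\qquad(h,h'\in L^p(G)).
\]
Since $\|h_k\|\le1$, it follows that
\[
2^{-r}\|h_{k+1}-h_k\|^r\le\tfrac12\bigl(\|h_k\|^r+\|h_{k+1}\|^r\bigr)-\|h_{k-1}\|^r+r/N .
\]
Now sum over $k$.
\end{proof}

Let $X$ be one of the right modules $\A$ and $A$, and let $\tau\colon\A\to X$ be $\id$ or $\sigma$, respectively. For a symmetric Borel set $E$ define a contraction $\chi_E$ on $\A$ by $f\otimes g\mapsto f\otimes1_Eg$, and on $A$ by $a\mapsto1_Ea$. Then $\sigma\chi_E=\chi_E\sigma$. If $S\in\B(L^p(G))$ commutes with left translations, then $S\otimes\id$ is an endomorphism of the right module $\A$. Thus we have morphisms
\[
[E,S]\colon X\Ptens\A\to X,\qquad x\otimes u\mapsto(\chi_Ex)\cdot\bigl((S\otimes\id)u\bigr).
\]
Put $\phi_\lambda=[K_\lambda,R_\lambda]$. These are contractions, and
\begin{equation}\label{limits}
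\phi_\lambda\to\pi\ \text{ pointwise},\qquad
\lim_\iota\phi_\lambda(x\otimes e_\iota)=0\quad(x\in X,\ \lambda\in\Lambda).
\end{equation}
The second relation holds because $\|\sigma((R_\lambda\otimes\id)e_\iota)\|_1\le b_\lambda|U_\iota|^{1/p}$.

For $\psi\in X^*$ and $f\in L^p(G)$ set
\[
\beta_\psi(f)=\sup\{|\la\tau(tf\otimes g),\psi\ra| : t\in G,\ \|g\|_q\le1\}.
\]
We call $\psi_1,\dots,\psi_N$ a \emph{$\gamma$-family} if $\sum_k\beta_{\psi_k}(f)^p\le\gamma^p\|f\|_p^p$ for all $f$. Any $N$ functionals of norm at most one form an $N^{1/p}$-family. We say that $\psi$ is \emph{carried by} a measurable set $F\subset V$ if
\[
\la\tau(f\otimes g),\psi\ra=\la\tau(1_Ff\otimes1_Vg),\psi\ra\qquad\text{for all }f,g.
\]
For $\bar\lambda=(\lambda_2,\dots,\lambda_n)\in\Lambda^{n-1}$ write $W(\theta;\bar\lambda)=\theta\wedge\phi_{\lambda_2}\wedge\dots\wedge\phi_{\lambda_n}$.

\begin{lemma}\label{lem:est}
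Fix $n\ge1$. There are constants $c$ and $c_\lambda$ $(\lambda\in\Lambda)$ such that the following hold for all $z\in C_n$.
\begin{itemize}
\item[(i)] For each $N$, each $N$-chain, each $\gamma$-family, and all $\bar\lambda^1,\dots,\bar\lambda^N\in\Lambda^{n-1}$,
\[
\sum_{k=1}^N|\la W(\phi_{\kappa_{k+1}}-\phi_{\kappa_k};\bar\lambda^k)z,\psi_k\ra|\le c\gamma N^{1/q-1/r}\|z\|.
\]
\item[(ii)] If $\psi$ is carried by $F$, then for all $\bar\lambda\in\Lambda^{n-1}$,
\[
|\la W(\phi_\lambda;\bar\lambda)z,\psi\ra|\le c_\lambda|F|^{1/p}\|\psi\|\,\|z\|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The left-hand sides are continuous seminorms in $z$, so it suffices to consider elementary tensors. Composing the functionals with $\sigma$ reduces the case $X=A$ to the case $X=\A$. Thus let
\[
z=(f\otimes g)\otimes(f_1\otimes g_1)\otimes\dots\otimes(f_n\otimes g_n),
\]
where all the functions have norm one. By \eqref{prod}, the value of $[E_1,S_1]\cup\dots\cup[E_n,S_n]$ at $z$ is
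\begin{equation}\label{cup}
\int_{G^n}\prod_{i=1}^n(S_if_i)(t_i)g_i(t_i)\;
(t_n\cdots t_1f)\otimes(t_n1_{E_n}\cdots t_11_{E_1}g)\,dt .
\end{equation}
In the last factor, the multiplications and translations are applied from right to left.

(i) Let $D_k=K_{\kappa_{k+1}}\setminus K_{\kappa_k}$. These sets are disjoint, and
\[
\phi_{\kappa_{k+1}}-\phi_{\kappa_k}=[K_{\kappa_{k+1}},R_{\kappa_{k+1}}-R_{\kappa_k}]+[D_k,R_{\kappa_k}].
\]
Expand $W$, and consider a cup product with this difference in place $j$. We evaluate it at $z$ and pair with $\psi_k$. By \eqref{cup}, the first summand contributes at most $\beta_{\psi_k}(f)\xi_{jk}$, where
\[
\xi_{jk}=\|(R_{\kappa_{k+1}}-R_{\kappa_k})f_j\|_p .
\]
By \eqref{cup} and H\"older's inequality on $G^n$, the second contributes at most $\beta_{\psi_k}(f)\zeta_{jk}$, where
\[
\zeta_{jk}^q=\int_{G^n}\prod_{i=1}^n|g_i(t_i)|^q\,\|1_{D_k}\cdot(t_{j-1}\cdots t_1g)\|_q^q\,dt .
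\]
Disjointness gives $\sum_k\zeta_{jk}^q\le1$. Since $r\ge q$, Lemma \ref{lem:var} gives
\[
\Bigl(\sum_k\xi_{jk}^q\Bigr)^{1/q}\le2(2+r)^{1/r}N^{1/q-1/r}.
\]
H\"older's inequality in $k$ now yields (i).

(ii) Let $\|\psi\|\le1$, and consider a cup product with $\phi_\lambda$ in place $j$. In the notation of \eqref{cup}, put $m_i=|(S_if_i)g_i|$. Then $\|m_i\|_1\le1$ for all $i$, and $\|m_j\|_q\le b_\lambda$. Hence $m=m_n*\dots*m_j$ satisfies $\|m\|_q\le b_\lambda$.

The last factor in \eqref{cup} is supported in $wK_\lambda$, where $w=t_n\cdots t_j$. So it vanishes on $V$ unless $w\in VK_\lambda$. Fix $t_1,\dots,t_{j-1}$ and put $h=t_{j-1}\cdots t_1f$. After pairing with $\psi$, the integral over the remaining variables is bounded by
\begin{align*}
\int_{VK_\lambda}m(w)\|1_F\cdot wh\|_p\,dw
&\le b_\lambda\Bigl(\int_F\int_{VK_\lambda}|h(w^{-1}s)|^p\,dw\,ds\Bigr)^{1/p}\\
&\le b_\lambda|F|^{1/p}\Bigl(\int_{V^2K_\lambda}|h(v^{-1})|^p\,dv\Bigr)^{1/p}\\
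&\le b_\lambda|F|^{1/p}\max_{V^2K_\lambda}\Delta^{1/p}.
\end{align*}
It remains to integrate against $m_1(t_1)\cdots m_{j-1}(t_{j-1})$ and to add the $n!$ cup products.
\end{proof}

Fix an ultrafilter $\cU$ on $\Lambda$ containing all the sets $\{\iota:\iota\ge\lambda\}$.

\begin{lemma}\label{lem:key}
Let $G$ be nondiscrete and let $X$ be $\A$ or $A$. Assume that $\hd X<\infty$ in $\rmod\A$, or that $\hd\CC_0<\infty$ in $\A\lmod$. Then there are bounded operators $T_\lambda\colon X\to X^{**}$ and constants $c',c'_\lambda$ such that, for each $x\in X$,
\begin{itemize}
\item[(a)] $T_\lambda x\to x$ weak$^*$ along $\cU$;
\item[(b)] for each $N$, each $N$-chain, and each $\gamma$-family,
\[
\sum_{k=1}^N|\la(T_{\kappa_{k+1}}-T_{\kappa_k})x,\psi_k\ra|\le c'\gamma N^{1/q-1/r}\|x\|;
\]
\item[(c)] $|\la T_\lambda x,\psi\ra|\le c'_\lambda|F|^{1/p}\|\psi\|\,\|x\|$ whenever $\psi$ is carried by $F$.
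\end{itemize}
\end{lemma}
\begin{proof}
The complex $C_\bullet$ is obtained by tensoring the normalized bar resolution of $X$ with $\CC_0$ over $\A$. It is also obtained by tensoring that of $\CC_0$ with $X$. Under either assumption it is therefore homotopy equivalent to a complex of finite length. So for some $n\ge1$ there is a bounded operator $h\colon C_n\to C_{n+1}$ such that $P=dh$ satisfies $Pd=d$.

Denote by $\Lim$ the iterated limit
\[
\lim_{\iota_0}\,\lim_{\lambda_1}\,\lim_{\iota_1}\cdots\lim_{\lambda_n}\,\lim_{\iota_n},
\]
where each limit is along $\cU$ and the rightmost is taken first. Limits of vectors are taken in the weak$^*$ topology of $X^{**}$. Put
\[
W=\phi_{\lambda_1}\wedge\dots\wedge\phi_{\lambda_n},\qquad
z=x\otimes e_{\iota_0}\otimes\dots\otimes e_{\iota_n}\in C_{n+1},
\]
and let $z_i\in C_n$ be obtained from $z$ by omitting $e_{\iota_i}$.

By \eqref{limits}, the vector $\phi_{\lambda_k}(x\otimes e_{\iota_i})$ tends in norm under $\Lim$ to $x$ if $i<k$, and to $0$ if $i\ge k$. The vector $\pi(x\otimes e_{\iota_i})$ tends in norm to $x$. All these morphisms are contractions, so we can pass to the limit in each cup product on the right of \eqref{wedge}. We get $\Lim Wdz=(\det J)x$, where $J=(J_{ki})_{k,i=0}^n$ has entries $J_{ki}=1$ if $k=0$ or $i<k$, and $J_{ki}=0$ otherwise. Clearly $\det J=(-1)^n$. On the other hand, $dz=Pdz$ and $\Lim\|d_iz-z_i\|=0$. Hence
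\begin{equation}\label{faces}
(-1)^nx=\sum_{i=0}^n(-1)^i\Lim WPz_i .
\end{equation}
We claim that the terms with $i>0$ vanish.

The vector $z_n$ does not depend on $\lambda_n$ or $\iota_n$. So \eqref{wedge} and \eqref{limits} give
\[
\lim_{\lambda_n}WPz_n=(\pi\wedge\phi_{\lambda_1}\wedge\dots\wedge\phi_{\lambda_{n-1}}\wedge\pi)hz_n=0 .
\]

Let $0<i<n$. Then $\iota_i$ does not occur in $WPz_i$. Fix $\psi\in X^*$ of norm one, and fix the variables preceding $\lambda_i$. Let $B(\lambda_i,\lambda_{i+1})$ be the iterated limit of $|\la WPz_i,\psi\ra|$ over the variables following $\lambda_{i+1}$. Since $W$ is alternating, its factor $\phi_{\lambda_{i+1}}$ may be replaced by $\phi_{\lambda_{i+1}}-\phi_{\lambda_i}$. Lemma \ref{lem:est}(i) with $\gamma=N^{1/p}$ then shows that
\[
\sum_{k=1}^NB(\kappa_k,\kappa_{k+1})\le c\|P\|\,\|x\|N^{1-1/r}
\]
for each $N$-chain. Applying $\lim_{\kappa_0}\cdots\lim_{\kappa_{N+1}}$, we obtain
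\[
N\lim_\lambda\lim_{\lambda'}B(\lambda,\lambda')\le c\|P\|\,\|x\|N^{1-1/r}.
\]
As $N$ is arbitrary, the double limit is $0$. This proves the claim.

Now define
\[
T_\lambda x=(-1)^n\lim_{\iota_1}\lim_{\lambda_2}\cdots\lim_{\iota_n}
W(\phi_\lambda;\lambda_2,\dots,\lambda_n)P(x\otimes e_{\iota_1}\otimes\dots\otimes e_{\iota_n}).
\]
Then \eqref{faces} becomes (a), while (b) and (c) follow from Lemma \ref{lem:est}.
\end{proof}

Below we use the fact that, in a nondiscrete group, each subset of $V$ of positive measure contains subsets of arbitrarily small positive measure.

\begin{theorem}\label{thm:discr}
For a locally compact group $G$ and $1<p<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $L^1(G)$ has finite homological dimension in $\rmod\nN^p(G)$;
\item[(ii)] $\nN^p(G)$ has finite homological dimension in $\nN^p(G)\lmod$;
\item[(iii)] $G$ is discrete.
\end{itemize}
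In this case both modules are projective.
\end{theorem}
\begin{proof}
If $G$ is discrete, both modules are projective by (P1).

Suppose that $G$ is nondiscrete and that (i) or (ii) holds. Condition (ii) implies that $\CC_0=\A_+/\A$ has finite dimension in $\A\lmod$. So in both cases Lemma \ref{lem:key} applies with $X=A$.

Fix $N$. We construct an $N$-chain together with sets $V=H_0\supset H_1\supset\dots\supset H_N$ of positive measure. Start with any permissible $\kappa_0,\kappa_1$. Suppose that $\kappa_0,\dots,\kappa_k$ and $H_{k-1}$ have been chosen. For $F\subset H_{k-1}$ of positive measure put $x_k=1_F/|F|\in A$ and $\psi_k=1_F\in A^*$. The functional $\psi_k$ is carried by $F^{-1}$, and $|F^{-1}|\le|F|\max_V\Delta$. By (c), we can take $F$ so small that $|\la T_{\kappa_k}x_k,\psi_k\ra|<1/4$. By (a), we can then choose the next term $\kappa_{k+1}$ so that $\operatorname{Re}\la T_{\kappa_{k+1}}x_k,\psi_k\ra>3/4$.

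The functional $x\mapsto\la(T_{\kappa_{k+1}}-T_{\kappa_k})x,\psi_k\ra$ on $L^1(V)$ is given by some $\omega_k\in L^\infty(V)$. The mean of $\operatorname{Re}\omega_k$ over $F$ exceeds $1/2$. Hence
\[
H_k=\{s\in F:\operatorname{Re}\omega_k(s)>1/2\}
\]
has positive measure, which completes the inductive step.

Applying (b) to $x=1_{H_N}/|H_N|$ with $\gamma=N^{1/p}$, we get $N/2\le c'N^{1-1/r}$. This is false for large $N$.
\end{proof}

\begin{lemma}\label{lem:nondiscr}
If $G$ is nondiscrete, then $\hd\A=\infty$ in $\rmod\A$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{lem:key} applies with $X=\A$. Fix $N$ and disjoint sets $V_1,\dots,V_N\subset V$ of positive measure. For $F_k\subset V_k$ of measure $a_k>0$ put
\[
x_k=\frac{1_{F_k}\otimes1_V}{a_k^{1/p}|V|^{1/q}},\qquad
\la f\otimes g,\psi_k\ra=\frac1{a_k^{1/q}|V|^{1/p}}\int_{F_k}f\int_Vg .
\]
Then $\|x_k\|=\|\psi_k\|=\la x_k,\psi_k\ra=1$, and $\psi_k$ is carried by $F_k$. Using (c) and (a) alternately, as in the preceding proof, choose an $N$-chain and the sets $F_k$ so that $a_{k+1}\le a_k/2$ and
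\[
\operatorname{Re}\la(T_{\kappa_{k+1}}-T_{\kappa_k})x_k,\psi_k\ra>1/2 .
\]

Let $f^*$ be the decreasing rearrangement of $|f|$, and let $f^{**}(s)=s^{-1}\int_0^sf^*$. Then $\beta_{\psi_k}(f)\le a_k^{1/p}f^{**}(a_k)$. Since $f^{**}$ decreases, Hardy's inequality gives
\[
\sum_k\beta_{\psi_k}(f)^p\le2\sum_k\int_{a_k/2}^{a_k}f^{**}(s)^p\,ds\le2q^p\|f\|_p^p .
\]
So the $\psi_k$ form a $2q$-family. For any signs $\eps_k=\pm1$, the vector $x_\eps=\sum_k\eps_kx_k$ has norm $N^{1/p}$. Averaging over the signs and using (b), we obtain
\[
N/2\le\Bigl|\mathbb E\sum_k\eps_k\la(T_{\kappa_{k+1}}-T_{\kappa_k})x_\eps,\psi_k\ra\Bigr|\le2qc'N^{1-1/r},
\]
which is again false for large $N$.
\end{proof}

Discrete groups require a different argument. Its main step will be needed again in Section 4, so for the moment $G$ is an arbitrary locally compact group.

Let $\cE_k=L^1(G^{k+1})\Ptens\A=L^1(G^{k+1},\A)$, with the diagonal action of $G$. Let $\partial=\sum_i(-1)^i\partial_i$, where $\partial_i$ integrates out the $i$th variable. Fix a probability density $a\in L^1(G)$. The maps $\xi\mapsto a\otimes\xi$ form a contracting homotopy, so $\cE_\bullet$ is a resolution of the right module $\A$. The substitution
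\[
\xi'(v_0,\dots,v_k)=v_0^{-1}\xi(v_0,v_0v_1,\dots,v_0v_k)
\]
turns the diagonal action into translation in $v_0$ alone. Following it by the map $a\mapsto\tilde a$ in that variable, we get an isomorphism of right modules
\begin{equation}\label{free}
\cE_k\cong Y_k\Ptens A,
\end{equation}
where $Y_k$ is a Banach space and the action is on the second factor.

Let $n\ge1$ and $Z_n=\Ker(\partial\colon\cE_n\to\cE_{n-1})$. A \emph{weak retraction} is a bounded $G$-equivariant operator $Q\colon\cE_n\to Z_n^{**}$ extending the canonical embedding of $Z_n$. We associate with $Q$ a family of finitely additive measures, viewed as functionals on $L^\infty$.

Put $f=a^{1/p}$ and $g=a^{1/q}$. For $s,t\in G$ define $\psi_{s,t}\in\A^*$ by $f'\otimes g'\mapsto\la f',sg\ra\la tf,g'\ra$. This functional has norm one and takes the value $1$ at $sf\otimes tg$. For $\bar x=(x_0,\dots,x_k)\in G^{k+1}$ write $[\bar x]=x_0a\otimes\dots\otimes x_ka$. For $\bar x\in G^{n+1}$ define $b(s,t,\bar x)\in L^\infty(G^{n+1})^*$ by
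\[
\la b(s,t,\bar x),\omega\ra=\bigl\la Q([\bar x]\otimes sf\otimes tg),\,(\omega\otimes\psi_{s,t})|_{Z_n}\bigr\ra .
\]
Let $\mu(s,t,\bar x)\in L^\infty(G)^*_+$ be the sum of the $n+1$ marginals of the variation $|b(s,t,\bar x)|$, and put
\[
\mu_Q(s,t,\bar x)=\mu(s,t,\bar x)+sa .
\]
The map $\mu_Q\colon G^{n+3}\to L^\infty(G)^*_+$ is bounded and equivariant.

The \emph{overlap} of $\alpha,\alpha'\in L^\infty(G)^*_+$ is
\[
\ov(\alpha,\alpha')=\inf\{\alpha(G\setminus B)+\alpha'(B): B\subset G\text{ measurable}\}.
\]
It equals the norm of the lattice infimum of $\alpha$ and $\alpha'$. Given $y_1,\dots,y_M\in G$ and $1\le j<M$, let $\alpha_j$ (resp.\ $\alpha'_j$) be the sum of the measures $\mu_Q(y_{k_1},\dots,y_{k_{n+3}})$ over all tuples of indices $\le j$ (resp.\ $>j$), repetitions allowed. We call $Q$ \emph{separated} if
\[
\inf_{y_1,\dots,y_M\in G}\ \sum_{j=1}^{M-1}\ov(\alpha_j,\alpha'_j)=0\qquad\text{for every }M .
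\]

The use of random signs in the next proof is related to the arguments of \cite{DP,DDPR} for the module $L^p(G)$.

\begin{lemma}\label{lem:degree}
No weak retraction is separated.
\end{lemma}
\begin{proof}
Suppose that $Q$ is separated. Put $m=n+4$, $\delta=1/(2m)$, and $C=(n+1)\|Q\|$, so that all values of $\mu$ have norm at most $C$. Choose $N$ with $2CN^{1-1/r}<N\delta$. Choose $0<\eta<1/(4m)$ with $N\eta^{1/r}\le1$. By Ramsey's theorem, there is $M$ such that every colouring of the $(2m+1)$-subsets of $\{1,\dots,M\}$ in $m$ colours has a homogeneous set of size $2m-2+3N$.

Take $y_1,\dots,y_M$ and sets $B_j$ with $\sum_j\bigl(\alpha_j(G\setminus B_j)+\alpha'_j(B_j)\bigr)<\eta$. Put $L_j=B_1\cup\dots\cup B_j$ for $j<M$, and $L_M=G$. If $i<k_1,\dots,k_{n+3}\le j$, then the measure $\mu_Q(y_{k_1},\dots,y_{k_{n+3}})$ is dominated by $\alpha'_1,\dots,\alpha'_i$, and by $\alpha_j$ when $j<M$. Hence
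\begin{equation}\label{conc}
\mu_Q(y_{k_1},\dots,y_{k_{n+3}})\ \text{ has mass $<\eta$ outside }L_j\setminus L_i .
\end{equation}
In particular, $y_ka$ has mass $<\eta$ outside $L_j\setminus L_i$ whenever $i<k\le j$.

To a sequence $j_0<k_1<j_1<\dots<k_m<j_m$ in $\{1,\dots,M\}$ we attach the points
\[
s=y_{k_1},\qquad t=y_{k_2},\qquad x_i=y_{k_{i+3}}\quad(0\le i\le n+1)
\]
and the sets $D_l=L_{j_l}\setminus L_{j_{l-1}}$ $(1\le l\le m)$. Let $\bar x=(x_0,\dots,x_{n+1})$, and let $\bar x^i$ be $\bar x$ with $x_i$ omitted. Put $b_i=b(s,t,\bar x^i)$ and $\mu_i=\mu(s,t,\bar x^i)$. We claim that for some sequence
\begin{equation}\label{small}
\mu_0(D_1)<\delta,\quad\mu_0(D_2)<\delta,\quad\mu_i(D_{i+3})<\delta\quad(0\le i\le n+1).
\end{equation}

If not, colour each sequence by the least $l$ for which the inequality involving $D_l$ fails, and take a homogeneous set of some colour $l$. Keep all entries except $j_{l-1},k_l,j_l$ fixed, and let these three run through $N$ successive disjoint triples of that set. This gives $N$ sequences of colour $l$ whose sets $D_l$, say $D^1,\dots,D^N$, are pairwise disjoint.

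If $l\ge3$, the measure $\mu_{l-3}$ is the same for all $N$ sequences. Thus $N\delta\le C$, a contradiction.

If $l=1$, then $t$ and $\bar x$ are fixed, while $s$ takes values $s_1,\dots,s_N$. For any signs $\eps_k$, \eqref{conc} gives
\[
\Bigl\|\sum_k\eps_ks_kf\Bigr\|_p\le N^{1/p}+N\eta^{1/p}\le2N^{1-1/r}.
\]
Let $\omega_1,\dots,\omega_N$ be disjointly supported elements of the unit ball of $L^\infty(G^{n+1})$. Then $\sum_k\eps_k\omega_k\otimes\psi_{s_k,t}$ has norm at most one on $\cE_n$. Pair it with $Q([\bar x^0]\otimes\sum_k\eps_ks_kf\otimes tg)$ and average over the signs. This gives
\[
\Bigl|\sum_k\la b(s_k,t,\bar x^0),\omega_k\ra\Bigr|\le2\|Q\|N^{1-1/r}.
\]
Take the supremum over $\omega_k$ supported where a given coordinate lies in $D^k$, and sum over the $n+1$ coordinates. We get
\[
N\delta\le\sum_k\mu(s_k,t,\bar x^0)(D^k)\le2CN^{1-1/r},
\]
again a contradiction. The case $l=2$ is identical, with $t,g,q$ in place of $s,f,p$. The claim is proved.

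Fix a sequence satisfying \eqref{small}, and partition $G$ into the sets
\[
G_0=L_{j_3},\qquad G_i=D_{i+3}\quad(1\le i\le n),\qquad G_{n+1}=G\setminus L_{j_{n+3}} .
\]
By \eqref{conc} and \eqref{small}, each $x_ia$ has mass $<\eta$ outside $G_i$, and
\begin{equation}\label{total}
\sum_{i=0}^{n+1}\mu_i(G_i)\le m\delta+2\eta=\tfrac12+2\eta .
\end{equation}

Consider $\omega(v_0,\dots,v_n)=\det(1_{G_i}(v_j))_{i,j=0}^n$. It takes the values $0,\pm1$, and for each $i\le n$ it vanishes unless some $v_j$ lies in $G_i$. Hence
\begin{equation}\label{bound}
|\la b_i,\omega\ra|\le\mu_i(G_i)
\end{equation}
for $i\le n$. Define $\omega'$ in the same way, with $G_{n+1}$ in place of $G_0$. Adding rows, we can write $\omega+\omega'$ as a determinant whose top row consists of ones. Expansion along this row shows that $\omega+\omega'$ lies in the range of $\partial^*$. So $(\omega+\omega')\otimes\psi_{s,t}$ vanishes on $Z_n$. Therefore $\la b_{n+1},\omega\ra=-\la b_{n+1},\omega'\ra$, and \eqref{bound} holds for $i=n+1$ as well.

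The same row operations give $\partial^*\omega=(-1)^{n+1}\det(1_{G_i}(v_j))_{i,j=0}^{n+1}$. This function is bounded by $1$ and equals $(-1)^{n+1}$ on $G_0\times\dots\times G_{n+1}$. The density $[\bar x]$ gives this product mass at least $1-(n+2)\eta$. Since $Q$ fixes the vector $\partial[\bar x]\otimes sf\otimes tg\in Z_n$, we conclude from \eqref{total} and \eqref{bound} that
\[
1-2(n+2)\eta\le|\la\partial[\bar x],\omega\ra|
=\Bigl|\sum_{i=0}^{n+1}(-1)^i\la b_i,\omega\ra\Bigr|\le\tfrac12+2\eta .
\]
This contradicts $\eta<1/(4m)$.
\end{proof}

To verify separation, we write $y_j=w_1\cdots w_j$. Then $\alpha_j$ depends only on $w_1,\dots,w_j$. By equivariance,
\begin{equation}\label{incr}
\alpha'_j=y_jw_{j+1}\nu_j,
\end{equation}
where $\nu_j$ depends only on $w_{j+2},\dots,w_M$. For fixed $M$, the measures $\alpha_j$ and $\nu_j$ are uniformly bounded.

\begin{lemma}\label{lem:discr}
If $G$ is infinite and discrete, then $\A$ has infinite homological dimension both in $\rmod\A$ and in $\rmod A$.
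\end{lemma}
\begin{proof}
By (P1) and \eqref{free}, $\cE_\bullet$ is a projective resolution in both categories. If either dimension is finite, then for some $n\ge1$ there is a module projection $Q$ of $\cE_n$ onto $Z_n$. It is a weak retraction, and $\mu_Q$ takes values in $\ell^1(G)$.

We take limits along a free ultrafilter on $G$. Fix $j$, the elements $w_1,\dots,w_j$, and a finite set $B\subset G$. The pointwise limit $\nu=\lim_{w_{j+2}}\cdots\lim_{w_M}\nu_j$ is summable. So \eqref{incr} gives
\[
\lim_{w_{j+1}}\cdots\lim_{w_M}\alpha'_j(B)=\lim_w\nu(w^{-1}y_j^{-1}B)=0 .
\]
Since $\alpha_j\in\ell^1(G)$, we can make $\alpha_j(G\setminus B)$ arbitrarily small. Thus $\lim_{w_{j+1}}\cdots\lim_{w_M}\ov(\alpha_j,\alpha'_j)=0$, and consequently
\[
\lim_{w_1}\cdots\lim_{w_M}\sum_j\ov(\alpha_j,\alpha'_j)=0 .
\]
Hence $Q$ is separated, contrary to Lemma \ref{lem:degree}.
\end{proof}

\begin{theorem}\label{thm:db}
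For a locally compact group $G$ and $1<p<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $\nN^p(G)$ is projective in $\rmod\nN^p(G)$;
\item[(ii)] $\nN^p(G)$ has finite homological dimension in $\rmod\nN^p(G)$;
\item[(iii)] at least one of $\dg\nN^p(G)$, $\dg\nN^p(G)^{\op}$, $\db\nN^p(G)$ is finite;
\item[(iv)] $G$ is finite.
\end{itemize}
If $G$ is finite and nontrivial, all three dimensions in \textup{(iii)} equal $1$.
\end{theorem}
\begin{proof}
By (P2), condition (iv) implies (i) and (iii). The last assertion follows from (P2), \eqref{ineq}, and \eqref{one}. Clearly (i) implies (ii).

(ii)$\Rightarrow$(iv). Apply Lemmas \ref{lem:nondiscr} and \ref{lem:discr}.

(iii)$\Rightarrow$(iv). If $\db\A$ or $\dg\A^{\op}$ is finite, then (ii) holds. Suppose that $\dg\A<\infty$. By Theorem \ref{thm:discr}, $G$ is discrete, so $\sigma$ has a right inverse homomorphism. Hence $\Ext^k_A(Y,Y')$ is a retract of $\Ext^k_\A(Y,Y')$ for all $Y,Y'\in A\lmod$, and $\dg A<\infty$. Since $A\cong A^{\op}$, every right $A$-module has finite dimension. By Lemma \ref{lem:discr}, $G$ is finite.
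\end{proof}

\section{Weak bidimension}

The first lemma uses an argument from the proof of \cite[Lemma 4.1]{Pir}.

\begin{lemma}\label{lem:flat}
For every $G$, the module $A$ is flat in $\rmod\A$.
\end{lemma}
\begin{proof}
As $A^*=L^\infty(G)$ is an injective Banach space, $\sigma^*\colon A^*\to\A^*$ is an admissible monomorphism in $A\lmod$. The algebra $A$ has a bounded approximate identity $(a_\iota)$, so $A^*$ is injective in $A\lmod$ \cite[VII.1]{X1}. Thus $\sigma^*$ is a coretraction, and so is
\[
(\id\otimes\sigma)^*\colon\B(A,A^*)\to\B(A,\A^*).
\]
The dual $A^*\to\B(A,A^*)$ of the product of $A$ is also a coretraction: a left inverse sends $S$ to the weak$^*$ limit of $S(a_\iota)$ along an ultrafilter refining the order filter. The composition of these two maps is $\pi^*\colon A^*\to(A\Ptens\A)^*$, which is therefore a coretraction in $\A\lmod$. It factors through the injective module $(A\Ptens\A_+)^*$. Hence $A^*$ is injective in $\A\lmod$, i.e., $A$ is flat.
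\end{proof}

The next lemma is a form of the spectral gap argument going back to Kesten \cite{Ke}.

\begin{lemma}\label{lem:gap}
Let $G$ be nonamenable and let $\eta>0$. There is a finitely supported probability measure $\vartheta$ on $G$ such that
\[
\sum_w\vartheta(w)\ov(\alpha,w\alpha')\le\eta\,\|\alpha\|^{1/2}\|\alpha'\|^{1/2}\qquad(\alpha,\alpha'\in L^\infty(G)^*_+).
\]
\end{lemma}
\begin{proof}
Write $L^\infty(G)=C(\Omega)$. The group acts on $\Omega$ by homeomorphisms, with no invariant Radon probability measure. By weak$^*$ compactness, there are a finite set $F\subset G$ containing $e$ and $\delta>0$ such that $\max_{w\in F}\|w\nu-\nu\|\ge2\delta$ for all Radon probability measures $\nu$ on $\Omega$. Let $\vartheta_1$ be the uniform measure on $F$, and let $\Gamma$ be the countable group generated by $F$.

Given $\alpha,\alpha'$, choose a finite $\Gamma$-quasi-invariant Radon measure $\varrho$ with respect to which both are absolutely continuous. Let $U$ be the associated Koopman representation of $\Gamma$ on $L^2(\Omega,\varrho)$. For a unit vector $\xi$ and $\nu=|\xi|^2\varrho$ we have $\|w\nu-\nu\|\le2\|U_w\xi-\xi\|$. So some $w\in F$ satisfies $\|U_w\xi-\xi\|\ge\delta$, and then $\|U_w\xi+\xi\|\le\sqrt{4-\delta^2}$. It follows that $\|U(\vartheta_1)\|\le c<1$, where $c$ depends only on $F$ and $\delta$.

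Now let $\xi,\xi'$ be the square roots of the densities of $\alpha,\alpha'$. Then
\[
\ov(\alpha,w\alpha')=\int_\Omega\min\{\xi^2,(U_w\xi')^2\}\,d\varrho\le\la\xi,U_w\xi'\ra .
\]
Hence the convolution power $\vartheta=\vartheta_1^{*k}$ has the required property once $c^k\le\eta$.
\end{proof}

\begin{theorem}\label{thm:wdb}
For a locally compact group $G$ and $1<p<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $\nN^p(G)$ is flat in $\rmod\nN^p(G)$, i.e., $\B(L^p(G))$ is injective in $\nN^p(G)\lmod$;
\item[(ii)] $\nN^p(G)$ has finite weak homological dimension in $\rmod\nN^p(G)$;
\item[(iii)] at least one of $\wdg\nN^p(G)$, $\wdb\nN^p(G)$ is finite;
\item[(iv)] $G$ is amenable.
\end{itemize}
If $G$ is amenable and nontrivial, both dimensions in \textup{(iii)} equal $1$.
\end{theorem}
\begin{proof}
By (P3), condition (iv) implies (i) and (iii), and each of these implies (ii). The last assertion follows from (P3), \eqref{ineq}, and \eqref{one}.

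(ii)$\Rightarrow$(iv). By Lemma \ref{lem:flat} and \eqref{free}, $\cE_\bullet$ is a flat resolution of $\A$. So $\cE_n/Z_n$ is flat for some $n\ge1$. Its dual is injective, and therefore the restriction map $\cE_n^*\to Z_n^*$ has a right inverse morphism $S$. The morphism $Q=S^*|_{\cE_n}\colon\cE_n\to Z_n^{**}$ extends the canonical embedding of $Z_n$. For $\xi\in\cE_n$, $h\in A$, and $t\in G$ we have
\[
Q(t(\xi\cdot h))=Q(\xi\cdot(h*\delta_{t^{-1}}))=Q(\xi)\cdot(h*\delta_{t^{-1}})=tQ(\xi\cdot h).
\]
Since $\cE_n$ is essential, $Q$ is equivariant. Thus $Q$ is a weak retraction.

Suppose that $G$ is not amenable. Fix $M$ and $\eta>0$, and choose $w_1,\dots,w_M$ independently with the distribution $\vartheta$ of Lemma \ref{lem:gap}. By \eqref{incr},
\[
\ov(\alpha_j,\alpha'_j)=\ov(y_j^{-1}\alpha_j,\,w_{j+1}\nu_j),
\]
and neither $y_j^{-1}\alpha_j$ nor $\nu_j$ depends on $w_{j+1}$. Averaging first over $w_{j+1}$, we see that the expectation of $\sum_j\ov(\alpha_j,\alpha'_j)$ is at most $\eta$ times a constant depending only on $M$ and $Q$. As $\eta$ is arbitrary, $Q$ is separated. This contradicts Lemma \ref{lem:degree}.
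\end{proof}

\begin{remark}
In terms of Hochschild cohomology, the two theorems give the following for each fixed $n\ge2$. The group $\HH^n(\nN^p(G),Y)$ vanishes for all Banach bimodules $Y$ if and only if $G$ is finite. It vanishes for all dual bimodules $Y$ if and only if $G$ is amenable.
\end{remark}

\end{document}
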